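\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{Th}{Theorem}
\newtheorem*{Th*}{Theorem}
\newtheorem{Lem}{Lemma}
\newtheorem{Cor}{Corollary}
\newtheorem{Prop}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\CP}{\mathbb{C}\mathrm{P}}
\newcommand{\E}{\mathcal E}
\newcommand{\V}{\mathcal V}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\U}{\mathrm U}
\newcommand{\MU}{\mathrm{MU}}
\newcommand{\BU}{\mathrm{BU}}
\newcommand{\pt}{\mathrm{pt}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ch}{ch}
\let\le\leqslant
\let\ge\geqslant

\title[Realization of cycles by submanifolds]{A nearly exact bound in the problem of realization of cycles by submanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

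\begin{document}

\begin{abstract}
Rozhdestvenskii proved that every $n$-dimensional integral homology class, multiplied by $\mu(n)=\prod_p p^{[(n-3)/(2p-2)]}$, is a continuous image of a stably complex manifold. We show that, up to the constant factor $48$, the same multiple is realized by an embedded submanifold, in any closed oriented manifold and in any codimension. We also prove that for submanifolds this bound is exact at all primes except $O(\log n)$ of them. Consequently, the multiplier in Thom's theorem on submanifolds exceeds the multiplier in the Steenrod problem by a factor whose odd part grows faster than any power of $n$.
\end{abstract}
\maketitle

\section{Introduction}

A homology class $z\in H_n(X;\Z)$ is realizable in the sense of Steenrod if it is the image of the fundamental class of a smooth closed oriented manifold under a continuous map. Let $k_{\SO}(n)$ be the least positive integer $k$ such that $kz$ is always realizable, and let $k_{\U}(n)$ be the corresponding number for stably complex manifolds. For $n\ge3$ put
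\[
\mu(n)=\prod_{p\ \text{prime}}p^{\left[\frac{n-3}{2(p-1)}\right]}.
\]
The main theorem of V.~Rozhdestvenskii's paper \cite{R} says that $k_{\U}(n)$ is divisible by $[\frac{n-1}2]!$ and divides $\mu(n)$, and that $k_{\SO}(n)$ lies in the same way between the odd parts of these numbers.

When $X$ is a manifold, one can ask for an embedded submanifold. R.~Thom \cite{T} proved that a suitable multiple of $z$ is still realizable. This leads to the following problem:
\[
\parbox{14cm}{For a given $n$, find the positive integers $k$ such that, for every closed oriented manifold $V$ of any dimension greater than $n$ and every $z\in H_n(V;\Z)$, the class $kz$ is realized by a smooth closed oriented submanifold of $V$.}
\]
Denote the least such $k$ by $e_{\SO}(n)$. Define $e_{\U}(n)$ in the same way, with both $V$ and the submanifold stably complex. Doubles of regular neighbourhoods of finite complexes show that $k_{\SO}(n)$ divides $e_{\SO}(n)$ and $k_{\U}(n)$ divides $e_{\U}(n)$.

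Our main result strengthens the upper bound of \cite{R} from continuous maps to embeddings, at the cost of a constant factor.

\begin{Th}\label{upper}
Let $n\ge3$ and $q\ge1$. For every closed oriented manifold $V^{n+q}$ and every $z\in H_n(V;\Z)$, the class $48\mu(n)z$ is realized by a smooth closed submanifold. Its normal bundle can be taken to be complex if $q$ is even, and the sum of a complex bundle and a trivial line if $q$ is odd. In particular, $e_{\SO}(n)$ and $e_{\U}(n)$ do not exceed $48\mu(n)$.
\end{Th}

The lower bound can then be raised to meet the upper bound at almost every prime.

\begin{Th}\label{lower}
Let $n\ge 3$, and let the prime $p$ satisfy one of the following conditions:
\begin{enumerate}
\item[(a)] $p\ge11$ and $n\le 2p(p-1)+2$;
\item[(b)] $p>100\ln n$ and $|p-(n/2)^{1/j}|\ge100$ for all integers $j\ge2$.
\end{enumerate}
Then there are a closed stably complex manifold $V$ and a class $z\in H_n(V;\Z)$ such that $kz$ can be realized by an oriented submanifold only if $k$ is divisible by $p^{\left[\frac{n-3}{2(p-1)}\right]}$.
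\end{Th}

We now describe earlier work. Write $\nu_p$ for the $p$-adic valuation. The number $k_{\SO}(n)$ is the odd part of $k_{\U}(n)$, by results of S.\,P.~Novikov and of E.~Brown and F.~Peterson; see \cite{R}. G.~Brumfiel and V.\,M.~Buchstaber obtained the upper bound with $n-2$ in place of $n-3$; this history is also given in \cite{R}. We will use the following two statements.

\begin{Th*}[Rozhdestvenskii \cite{R}]
For every $n$ there is an $n$-dimensional class whose least multiple realizable by a map of a stably complex manifold is the $[\frac{n-1}2]!$-fold one. If $n<2p^2+2p$, then $\nu_p(k_{\U}(n))=\nu_p\bigl([\frac{n-1}2]!\bigr)$.
\end{Th*}

If $q>n$, a generic map is an embedding and the two realization problems agree. If $q\le n$, the problem for submanifolds is unstable, and the two problems are known to differ \cite{BHK,CG}. In \cite{T} it is proved that $e_{\SO}(n)=1$ for $n\le5$. D.~Crowley, M.~Grant and M.~Upmeier \cite{CGU} recently proved Thom's claim that $e_{\SO}(6)=1$. We are not aware of a published explicit bound for $e_{\SO}(n)$ for general $n$.

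\begin{Cor}\label{asym}
The exponent of $p$ in Theorem~\ref{upper} is the least possible for all but $O(\log n)$ primes $p$. Moreover, $\ln e_{\U}(n)=\ln\mu(n)+O(\log^2n)$.
\end{Cor}
\begin{proof}
Condition (b) excludes $O(\log n)$ primes, since $(n/2)^{1/j}<2$ for $j>\log_2n$. At an excluded prime $p\le n$ we use the divisor $[\frac{n-1}2]!$ of $e_{\U}(n)$. By Legendre's formula its valuation is at least $\nu_p(\mu(n))-\log_pn-1$. So each excluded prime costs a factor of at most $n^2$.
\end{proof}

\begin{Cor}\label{gap}
The odd part of $e_{\SO}(n)/k_{\SO}(n)$ is at least $\exp\bigl((1-o(1))\sqrt{n/2}\,\bigr)$. The same holds for $e_{\U}(n)/k_{\U}(n)$.
\end{Cor}
\begin{proof}
Put $N=[\frac{n-1}2]$. We have $\nu_p(\mu(n))>\nu_p(N!)$ exactly when the base-$p$ digit sum of $N$ is at least $p$. The product of such primes $p>\sqrt N$ is $\exp((1+o(1))\sqrt N)$ by \cite{BLMS}. For $p>\sqrt N$ we have $\nu_p(k_{\U}(n))=\nu_p(N!)$. It remains to discard $O(\log n)$ primes and apply Theorem~\ref{lower}.
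\end{proof}

For example, $k_{\SO}(43)$ is divisible by $11$ but not by $11^2$, whereas we construct a $43$-dimensional class in a $49$-manifold which needs the factor $11^2$ to become a submanifold.

The results leave some questions open. We do not determine the exponents at the excluded primes, and we do not claim that the factor $48$ is needed. In the oriented case, Proposition~\ref{two} shows that an exponentially large power of $2$ is necessary, but its exact growth rate is not found. The numerical bounds of \cite{R} for $k_{\SO}$ and $k_{\U}$ themselves are not changed here.

The paper is organized as follows. In section~2 we resolve odd spheres and the spaces $\mathrm{BSU}(m)$ by compatible towers in which each stage costs one multiplication by $p$. In section~3 we estimate how fast these towers converge. Vanishing lines were used to bound stable multipliers by A.~Mathew \cite{Ma}. Unstable vanishing lines go back to A.\,K.~Bousfield \cite{Bo}; see also \cite{Mah,HM}. We prove the precise forms we need, by the inductive method of \cite{A1}. Section~4 contains the proof of Theorem~\ref{lower}. From \cite{R} we take the use of $K$-theory and the idea of removing rational cohomology by passing to a homotopy fibre. The new point is that the cohomology ring of $V$ constrains the Pontryagin classes of a normal bundle of small rank. Theorem~\ref{upper} is proved in section~5.

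Both proofs use the integrality theorem \cite{AH}: for a closed oriented manifold $L$ and $\eta\in K^{\dim L}(L)$,
\begin{equation}\label{RR}
\langle\hat A(L)\ch\eta,[L]\rangle\in\Z[1/2].
\end{equation}

\section{Towers over Eilenberg--MacLane spaces}

In sections 2 and 3 cohomology has coefficients in $\F_p$. Spaces are pointed, and fibres and fibre products are homotopy ones.

\subsection{Construction of the towers}

\begin{definition}
Let $Y\to Y_0$ be a map of simply connected spaces whose fibre is simply connected and has finite homotopy groups. A \emph{$p$-tower} for it is a sequence $\dots\to Y_1\to Y_0$ of spaces under $Y$ such that:
\begin{enumerate}
\item $Y_r$ is the fibre of a map $Y_{r-1}\to L_r$, where $L_r$ is a $2$-connected simplicial $\F_p$-vector space with finite homotopy groups;
\item the homotopy limit of the fibres of $Y_r\to Y_0$ is the $p$-localization of the fibre of $Y\to Y_0$.
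\end{enumerate}
We write $D_r$ for the fibre of $Y\to Y_r$, and put $G_r=\Omega L_r$, $G_0=\pt$, $D_{-1}=D_0$. Thus there are fibre sequences $D_r\to D_{r-1}\to G_r$.
\end{definition}

We recall the Bousfield--Kan construction \cite[Ch.~I--III, VI]{BK}. Let $X$ be $3$-connected of finite type, let $RX$ be the reduced free simplicial $\F_p$-vector space on $X$, and let $R^\bullet X$ be the cosimplicial space with terms $R^{s+1}X$. Put $R_sX=\mathrm{Tot}_sR^\bullet X$ and $R_{-1}X=\pt$. Then $R_sX$ is, naturally in $X$, the fibre of a map from $R_{s-1}X$ to a $4$-connected simplicial vector space with finite homotopy groups. The limit of the $R_sX$ is the $p$-completion of $X$.

Fix $m\ge2$. The Chern classes give a commutative square
\begin{equation}\label{square}
\begin{array}{ccc}
B'=\mathrm{BSU}(m-1)&\longrightarrow&K'=\prod_{i=2}^{m-1}K(\Z,2i)\\
\downarrow&&\downarrow\\
B=\mathrm{BSU}(m)&\longrightarrow&K=\prod_{i=2}^{m}K(\Z,2i).
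\end{array}
\end{equation}
On the vertical fibres it induces the fundamental class $S=S^{2m-1}\to K(\Z,2m-1)$. Put
\[
B_r=R_{r-1}B\times_{R_{r-1}K}K,\qquad B'_r=R_{r-1}B'\times_{R_{r-1}K'}K',
\]
and let $F_r$ be the fibre of $B'_r\to B_r$. Since homotopy limits commute, $\{B_r\}$ is a $p$-tower for $B\to K$ and $\{F_r\}$ is a $p$-tower for $S\to K(\Z,2m-1)$. For the same reason, $B'_r$ is the fibre of a map
\begin{equation}\label{fibrewise}
B'_{r-1}\times_{B_{r-1}}B_r\longrightarrow L_r(F)
\end{equation}
which extends the map $F_{r-1}\to L_r(F)$ of the second tower.

\subsection{The groups $\E^r$ and $\Gamma^r$}
For a $p$-tower and a finite double suspension $X$, let $\E^r(X)$ be the homology of the complex
\[
[\Sigma X,G_{r-1}]\to[X,G_r]\to[X,L_{r+1}].
\]
Every map $X\to D_{r-1}$ has a class in $\E^r(X)$. Let $\Gamma^r_i$ be the $p$-primary part of the image of $\pi_iD_r\to\pi_iD_{r-1}$.

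\begin{Lem}\label{filt}
The images of the $p$-primary parts of $\pi_iD_{s-1}$, $s>r$, form a finite filtration of $\Gamma^r_i$. An element of $\pi_iD_{s-1}$ with zero class in $\E^s(S^i)$ maps to the next term. In particular, $|\Gamma_i^r|\le\prod_{s>r}|\E^s(S^i)|$.
\end{Lem}
\begin{proof}
The $p$-primary parts of the $\pi_iD_s$ are finite and have zero inverse limit, so the filtration is finite. If an element has zero class, we can subtract an element coming from $\pi_{i+1}G_{s-1}$ so that the difference lifts to $D_s$. The subtracted element vanishes in $D_{s-2}$, hence in $D_{r-1}$.
\end{proof}

Let $\V$ be the category of positively graded modules over the Steenrod algebra with $P^ix=0$ for $2i\ge\deg x$ (for $p=2$, with $Sq^ix=0$ for $i\ge\deg x$). Write $Q$ for indecomposables. The free object of $\V$ on a generator of degree $d$ is $G(d)=QH^*K(\Z/p,d)$. Put
\[
N_d=\ker\bigl(QH^*K(\Z,d)\to\Sigma^d\F_p\bigr),\qquad N_B=\ker(QH^*K\to QH^*B).
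\]
The next lemma is a relative form of the standard description of the unstable Adams $E_2$-term; compare \cite{Mi}.

\begin{Lem}\label{E2}
For the towers $\{B_r\}$ and $\{F_r\}$ there are isomorphisms, natural in $X$,
\[
\E^r_B(X)\cong\Ext_\V^{r-1}(N_B,\Sigma^r\widetilde H^*X),\qquad
\E^r_F(X)\cong\Ext_\V^{r-1}(N_{2m},\Sigma^{r+1}\widetilde H^*X).
\]
The module $N_B$ has a filtration with quotients $N_4,N_6,\dots,N_{2m}$.
\end{Lem}
\begin{proof}
The snake lemma gives an exact sequence $0\to N_{2m}\to N_B\to N_{B'}\to0$, which proves the last statement.

Let $Y$ be a corner of \eqref{square}. Then $H^*R^\bullet Y$ is a simplicial resolution of $H^*Y$ by free graded commutative algebras. Since $H^*Y$ is itself free, $QH^*R^\bullet Y$ is a resolution of $QH^*Y$. It consists of free objects of $\V$.

The square of reduced cohomology groups of \eqref{square} consists of surjections, and $\widetilde H^*K$ maps onto the fibre product of the other three. As a square of vector spaces it is therefore given by two commuting idempotents of $\widetilde H^*K$. The algebra $H^*RY$ is a functor of the vector space $\widetilde H^*Y$, so the squares $QH^*R^{s+1}(-)$ split in $\V$ in the same way. Hence the kernel of $QH^*R^\bullet K\to QH^*R^\bullet B$ is a projective resolution of $N_B$, and the total kernel of the square is a projective resolution of $N_{2m}$.

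We have $[X,R^{s+1}Y]=\Hom_\V(QH^*R^{s+1}Y,\widetilde H^*X)$. By the splitting, homotopy classes of maps from $X$ to the fibre of $R^\bullet B\to R^\bullet K$ are homomorphisms from the first resolution to $\Sigma\widetilde H^*X$. Likewise, maps to the total fibre of the square are homomorphisms from the second resolution to $\Sigma^2\widetilde H^*X$. The fibres of $B_r\to B_0$ and $F_r\to F_0$ are $\mathrm{Tot}_{r-1}$ of these two cosimplicial spaces. The claim is now the description of the $E_2$-term of a cosimplicial space \cite[Ch.~X]{BK}.
\end{proof}

\subsection{Application to lifting problems}
Suppose that $Y\to Y_0$ has a $p$-tower for every $p$, and let $k=\prod p^{r_p}$ be a positive integer. Denote by $\widehat Y$ the fibre product over $Y_0$ of the stages $Y_{r_p}$ of these towers.

\begin{Lem}\label{reduce}
The following statements hold.
\begin{enumerate}
\item Every composite $K(\Z,q)\xrightarrow{k}K(\Z,q)\to Y_0$ lifts to $\widehat Y$.
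\item There is a map $\widehat Y\to\overline Y$ over $Y_0$ such that the fibre $W$ of $Y\to\overline Y$ has $\pi_iW=\bigoplus_p\Gamma_i^{r_p}$.
\item If $\Gamma_i^{r_p}=0$ for all $p$ and all $i<n$, then there is a factorization $Y\to\widetilde Y\to\widehat Y$ whose first map is $n$-connected, together with a map $\widehat Y\to\widetilde Y$ over $Y_0$.
\end{enumerate}
\end{Lem}
\begin{proof}
Multiplication by $p$ on $K(\Z,q)$ is zero on reduced mod $p$ cohomology. So it kills the obstruction to lifting through one stage, which proves (1).

For $r=r_p>0$, choose a splitting $L_r\simeq L\times L'$ in which $\pi_*\Omega L$ is the image of $\pi_*D_{r-1}\to\pi_*G_r$. Replace $Y_r$ by the fibre of $Y_{r-1}\to L$. The map from $Y$ to this space has the same fibre as $D_{r-1}\to\Omega L$. The latter map is onto on homotopy groups, and the $p$-primary part of its kernel is $\Gamma^r_*$. The fibre product of these spaces over $Y_0$ is the required $\overline Y$, because $D_0$ is the product of its primary parts.

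For (3), define $\widetilde Y$ in the same way, but let $\pi_i\Omega L$ be the image for $i\le n$ and all of $\pi_iG_r$ for $i>n$. Then $Y\to\widetilde Y$ is $n$-connected. The fibre $\prod_p\Omega L'$ of $\widehat Y\to\widetilde Y$ has no homotopy above degree $n$. The only obstruction to extending the given section over $Y$ to $\widetilde Y$ is therefore a homomorphism $\pi_{n+1}(\widetilde Y,Y)\to\bigoplus_p\pi_n\Omega L'$. Each component factors through $\pi_nD_{r-1}\to\pi_nG_r\to\pi_n\Omega L'$, which is zero.
\end{proof}

\section{Vanishing lines and the elements $\alpha_r$}

\subsection{Vanishing lines}
Write $\Ext^{s,t}(M)=\Ext^s_\V(M,\Sigma^t\F_p)$. For even $d\ge4$ and $r\ge1$ put
\[
\E_d^{r,j}=\Ext^{r-1,\,d+j+r}(N_d).
\]
By Lemma~\ref{E2}, $\E^r_F(S^{2m-1+j})=\E_{2m}^{r,j}$. Also, $\E^r_B(S^i)=0$ if $\E_d^{r,i-d}=0$ for $d=4,\dots,2m$. Since $N_d$ lies in degrees $\ge d+2$, we have $\E_d^{r,j}=0$ for $j\le0$.

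For odd $p$ put $\rho=2(p-1)$. Let $J_t$ be the module with basis $w,P^1w$, where $\deg w=t$. Let $h_0\colon\Ext^{s,t}\to\Ext^{s+1,t+\rho}$ be the connecting homomorphism of $0\to\Sigma^{t+\rho}\F_p\to J_t\to\Sigma^t\F_p\to0$.

\begin{Lem}\label{odd}
If $p$ is odd, then $\E_d^{r,j}=0$ for $j<\rho r-2$. If $p\ge5$, then in addition:
\begin{enumerate}
\item $\E_d^{r,j}$ vanishes for $j=\rho r,\rho r+1$, and has dimension at most $1$ for $j=\rho r-2,\rho r-1$;
\item $\E_d^{1,\rho-2}=0$, and $h_0\colon\E_d^{r-1,\rho(r-1)-1}\to\E_d^{r,\rho r-2}$ is onto for $r\ge2$.
\end{enumerate}
\end{Lem}
\begin{proof}
Call a module \emph{$\beta$-free} if it is free over the exterior algebra on the Bockstein $\beta$. By Cartan's basis, $G(e)$ and $N_d$ are $\beta$-free. Put $Q_1=P^1\beta-\beta P^1$, so that $Q_1^2=0$ and $Q_1P^1=P^1Q_1$. For $e\ge5$, the module $G(e)$ with generator $z$ has, in degrees $<e+3\rho$, the $\beta$-basis
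\[
z,\quad P^1z,\quad Q_1z,\quad (P^1)^2z,\quad Q_1P^1z.
\]
Let $M_e$ be the module with $\beta$-basis $z$. Let $A_e$ be the module with $\beta$-basis $y,x,P^1y,P^1x$, where
\[
\deg y=e,\qquad \deg x=e+1,\qquad Q_1y=P^1x,\qquad Q_1x=0.
\]

The kernel of $G(e)\to M_e$ maps onto $A_{e+\rho}$ by $P^1z\mapsto y$, $Q_1z\mapsto x$. The kernel of this surjection is the part in degrees $\ge e+3\rho$, and it is $\beta$-free.

The kernel of $G(e)\oplus G(e+1)\to A_e$ contains the $\beta$-free submodule spanned by all $\theta y$ with $\deg\theta\ge2\rho$ and all $\theta x$ with $\deg\theta\ge3\rho$. The quotient by this submodule has $\beta$-basis $y',x',P^1y',P^1x'$, where $y'=P^1x-Q_1y$ and $x'=Q_1x$. Since $Q_1y'=P^1x'$ and $Q_1x'=0$, the quotient is $A_{e+\rho+1}$.

For $s\ge1$ we obtain homomorphisms
\begin{equation}\label{shift}
\Ext^{s-1,t}(A_{e+\rho})\to\Ext^{s,t}(M_e),\qquad
\Ext^{s-1,t}(A_{e+\rho+1})\to\Ext^{s,t}(A_e),
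\end{equation}
which commute with $h_0$ up to sign. For a module lying in degrees $\ge e$, call $\delta=t-e-(\rho+1)s$ the \emph{defect} of $\Ext^{s,t}$. If the targets in \eqref{shift} have defect $\delta$, then the sources have defects $\delta+1$ and $\delta$. The cokernels are subquotients of groups $\Ext^{s-1,t}$ of $\beta$-free modules, with defects $\delta+1-2\rho$ and $\delta+1-\rho$.

Any $\beta$-free module lying in degrees $\ge e$ is filtered by modules $M_{e'}$ with $e'\ge e$. So simultaneous induction on $s$, for all $e\ge5$, shows that $\Ext^{s,t}(A_e)=0$ for $\delta<0$, and that $\Ext^{s,t}$ of a $\beta$-free module vanishes for $\delta<-1$. The module $N_d$ lies in degrees $\ge d+\rho$, and $\E_d^{r,j}$ has defect $j-\rho r+1$. This proves the first claim.

Let $p\ge5$. By the vanishing just proved, both maps \eqref{shift} are onto for $\delta\le3$. Hence, for $s\ge1$ and $\delta\le2$, the groups $\Ext^{s,t}(M_e)$ are spanned by the images of the functionals $y^*$ (in defect $-1$) and $x^*$ (in defect $0$). For $s=0$ there is only $z^*$, in defect $0$.

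The functional $z^*$ does not lift to a map $M_e\to J_e$, since $P^1z=0$. The functional $x^*$ does not lift to a map $A_e\to J_{e+1}$, since such a map kills $y$ and therefore $P^1x=Q_1y$. Thus $h_0z^*$ and $h_0x^*$ are nonzero multiples of the images of $y^*$ under \eqref{shift}. It follows that $h_0$ maps the defect $0$ part of $\Ext^{s-1}(M_e)$ onto the defect $-1$ part of $\Ext^s(M_e)$.

Finally, $N_d$ maps onto $M_{d+\rho}$ with $\beta$-free kernel in degrees $\ge d+2\rho$. So $\Ext(M_{d+\rho})\to\Ext(N_d)$ is onto for $\delta\le2$. This gives (1) and (2).
\end{proof}

\begin{Lem}\label{even}
If $p=2$, then $\E_d^{r,j}=0$ for $j<2r-5$.
\end{Lem}
\begin{proof}
We may assume $j>0$. The module $QH^*K(\Z,d)$ has the resolution $G(d)\leftarrow G(d+1)\leftarrow\cdots$ given by $Sq^1$. Therefore $\E^{r,j}_d$ embeds in $\Ext^{r,d+j+r}(\Sigma^d\F_2)$. Desuspension identifies $\V$ with the category of unstable modules, so this group is $H^{r,j}\Lambda(d-1)$ by \cite{BC}.

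Here $\Lambda(l)$ is the subcomplex of the lambda algebra $\Lambda$ spanned by the admissible monomials with first index less than $l$; the length is $r$ and the stem is $j$. Recall from \cite{BC} that $\Lambda(l+1)/\Lambda(l)=\lambda_l\Lambda(2l+1)$ as complexes, and that $d\lambda_{i+1}\equiv\lambda_i\lambda_0$ modulo $\Lambda(i)$ for odd $i$. Adams' vanishing theorem \cite{A1} gives $H^{r,j}\Lambda=0$ for $0<j<2r-3$.

We prove by induction on $r$ that $H^{r,j}\Lambda(l)=0$ for $0<j<2r-3$ if $l\ge5$ is odd, and for $0<j<2r-5$ if $l=3$. For $r\le2$ there is nothing to prove. For $r\ge3$ it suffices, by Adams' theorem, to show that $H^{r-1,j+1}(\Lambda(i+2)/\Lambda(i))=0$ for odd $i\ge l$. This complex is an extension of $\lambda_{i+1}\Lambda(2i+3)$ by $\lambda_i\Lambda(2i+1)$. In both cases $j+1-i<2(r-2)-3$. By induction, only $\lambda_i\lambda_0^{r-2}$ and $\lambda_{i+1}\lambda_0^{r-2}$ can contribute. The first is the boundary of $\lambda_{i+1}\lambda_0^{r-3}$. The connecting homomorphism sends the second to the nonzero class $\lambda_i\lambda_0^{r-1}$.
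\end{proof}

\subsection{The elements $\alpha_r$}
Let $p$ be odd and $C^i=S^{i-1}\cup_pe^i$. Let $v\colon C^{2p+1+\rho}\to C^{2p+1}$ be the Adams map \cite{A2}; it exists in these dimensions by the Freudenthal theorem. Let $\bar\alpha\colon C^{2p+1}\to S^3$ extend an element $\alpha_1\in\pi_{2p}S^3$ of order $p$, normalized so that $v$ followed by the pinch map is $\Sigma^\rho\bar\alpha$. Suspensions of maps are denoted by the same letters. Define $\alpha_r\in\pi_{\rho r+2}S^3$ as the restriction of $\bar\alpha v^{r-1}$ to the bottom cell. By \cite{A2}, the $e$-invariant of $\alpha_r$ has order $p$. In particular, all suspensions of $\alpha_r$ have order $p$.

\begin{Lem}\label{dies}
The inclusion $\iota\colon S^3\to\Sigma\CP^\infty$ sends every $\alpha_r$ to zero.
\end{Lem}
\begin{proof}
Localize at $p$. By \cite{MNT}, $\Sigma\CP^\infty$ has a wedge summand $X$ with one cell in each dimension $3+\rho i$. Since $P^1\ne0$ on $H^3X$, we have $\pi_{2p}X=0$, and $\pi_{2p+1}X\cong\Z_{(p)}$ is generated by a class of degree $p$ on the $(2p+1)$-cell. Hence $\iota\alpha_1=0$, and $\iota\bar\alpha$ is the pinch map followed by some $g\in\pi_{2p+1}X$.

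As in Toda's paper \cite{To}, apply the Hopf construction to the multiplication $\CP^\infty\times(S^2)^{p-1}\to\CP^\infty$. This gives a map $\Sigma^\rho X\to X$ of degree $\pm p!$ on $H_{2p+1}$. A suitable $\Z_{(p)}$-multiple $\zeta$ of it therefore restricts to $g$ on the bottom cell. For $r\ge2$ we get
\[
\iota\alpha_r=g\circ\Sigma^\rho\alpha_{r-1}=\zeta\circ\Sigma^\rho(\iota\alpha_{r-1}),
\]
which is zero by induction.
\end{proof}

\begin{Lem}\label{edge}
Let $p\ge5$, $r\ge1$ and $c=2m-1+\rho r$. For the tower $\{F_s\}$ the following statements hold.
\begin{enumerate}
\item $\Gamma^{r-1}_i=0$ for $i\le c+1$, except possibly for $i=c-2,c-1$.
\item $\Gamma^{r-1}_{c-1}\cong\Z/p$ is generated by a lift of $\alpha_r$.
\item $\Gamma^{r-1}_{c-2}$ is zero if $r=1$. If $r\ge2$, it is generated by the restriction to the bottom cell of a lift $C^{c-1}\to D_{r-1}$ of $\alpha_{r-1}\circ\bar\alpha$.
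\end{enumerate}
\end{Lem}
\begin{proof}
Lemmas~\ref{filt} and~\ref{odd} give (1) and the case $r=1$ of (3). They also bound the orders of the groups in (2) and (3) by the orders of $\E_{2m}^{r,\rho r-1}$ and $\E_{2m}^{r,\rho r-2}$.

A map to $D_{s-1}$, precomposed with a map that is zero on reduced cohomology, lifts to $D_s$. Since $\bar\alpha$ lifts to $D_0$, the map $\bar\alpha v^{s-1}$ lifts to $D_{s-1}$. Let $x_s\in\pi_*D_{s-1}$ be the resulting lift of $\alpha_s$. As $\alpha_s\ne0$, we obtain (2). By Lemma~\ref{filt}, the class $[x_s]$ is then nonzero, so it spans $\E_{2m}^{s,\rho s-1}$.

For $r\ge2$, the map $x_{r-1}\bar\alpha$ lifts to $D_{r-1}$. Its restriction to the bottom cell gives the element $x_{r-1}\alpha_1$ of $\Gamma^{r-1}_{c-2}\subset\pi_{c-2}D_{r-2}$. If this element is nonzero, it generates. If it is zero, then $x_{r-1}$ extends over the mapping cone of $\alpha_1$, whose reduced cohomology is a module $J_t$. By the naturality in Lemma~\ref{E2}, $h_0[x_{r-1}]=0$. Then Lemma~\ref{odd}(2) gives $\E_{2m}^{r,\rho r-2}=0$, so $\Gamma^{r-1}_{c-2}=0$.
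\end{proof}

\section{Proof of the lower bound}

Fix a prime $p\ge7$ and an integer $r\ge1$, and put
\[
m=r+1,\qquad q=2m,\qquad N=r(p-1)+1.
\]
Call a decomposition $N=d+e_1+\dots+e_t$, with $t\ge0$, \emph{admissible} if $d\ge m$ is a power of $p$, and each $e_i$ is at least $3m$ and is a sum of exactly $p-1$ powers of $p$.

\begin{Prop}\label{example}
If $N$ has an admissible decomposition, then there are a closed stably complex manifold $V^{2N+1+q}$ and a class $x\in H^q(V;\Z)$ such that $kx$ can be dual to an oriented submanifold only if $p^r$ divides $k$.
\end{Prop}

Put $Z_0=\BU\times\mathrm{SU}(N+m+1)\times K(\Z,q)$. Its rational cohomology is freely generated by the following classes:
\begin{itemize}
\item the power sums $s_i\in H^{2i}$ of the Chern roots;
\item the components $a_i\in H^{2i+1}$, $1\le i\le N+m$, of $\ch\xi$, where $\xi\in K^{-1}$ is the tautological class;
\item the fundamental class $x\in H^q$.
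\end{itemize}
Let $\kappa\in H_q(K(\Z,q);\Z)$ be dual to $x$. Let $\sigma$ be the image of the top class of $\Sigma\CP^d$ in the unitary factor, so that $\langle a_d,\sigma\rangle=\pm1/d!$. Let $w_e\in H_{2e}(\BU;\Z)$ be the primitive class with $\langle c_e,w_e\rangle=1$, so that $\langle s_e,w_e\rangle=\pm e$. Put $w=w_{e_1}\cdots w_{e_t}$. A \emph{$Z_0$-manifold} is a closed stably complex manifold with a map to $Z_0$ whose first component classifies the stable normal bundle.

\begin{Lem}\label{numbers}
There is a $Z_0$-manifold whose fundamental class in $H_*(Z_0;\Q)$ is $u\cdot w\times\sigma\times\kappa$, with $u$ an integer prime to $p$.
\end{Lem}
\begin{proof}
Localize at $p$. Recall from \cite[Part~II]{A3} that $H=H_*(\BU)\cong H_*(\MU)$ is the polynomial ring on the coefficients $l_i=[\CP^i]/(i+1)$, $i\ge1$, of the logarithm; we put $l_0=1$. Let $\beta_i$, $i\ge1$, be the standard basis of $\widetilde{\MU}_*(\CP^\infty)$. Its image is an $H$-basis of $H\otimes\widetilde H_*(\CP^\infty)$, and the component of $\beta_{i+1}$ in $H\otimes H_2(\CP^\infty)$ is $l_i$.

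Map $S^2\wedge(\CP^\infty)^{\wedge r}$ to $K(\Z,q)$ by the product of the two-dimensional generators. The class $x^2$ pulls back to zero. So the bordism class $[S^2]\beta_{i_1+1}\cdots\beta_{i_r+1}$ has rational fundamental class $l_{i_1}\cdots l_{i_r}\times\kappa$.

A monomial of degree at most $2r(p-1)$ in $H$ has at most $r$ factors $l_i$ with $i\ge p-1$. Its other factors lie in the $p$-local bordism ring. Hence $w'\times\kappa$ is realized for every $w'\in H$ of degree at most $2r(p-1)$. Finally, $w\times\sigma$ is the image of a sum $\sum_{i\ge1}w'_i\,\Sigma\beta_i$ with $\deg w'_i=2(N-i)\le2r(p-1)$. Taking products proves the lemma.
\end{proof}

\begin{Lem}\label{surgery}
The manifold $V$ of Lemma~\ref{numbers} can be chosen so that, in $H^*(V;\Q)$:
\begin{enumerate}
\item $\ch\xi=a_d$, and this class is divisible by $x$;
\item every class of even degree at most $6m-4$ is a polynomial in $x$.
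\end{enumerate}
\end{Lem}
\begin{proof}
Let $y$ be the fundamental class of $K(\Q,2d+1-q)$; note that $2d+1-q\ge1$. Let $Z$ be the fibre of the map from $Z_0\times K(\Q,2d+1-q)$ to a finite product of rational Eilenberg--MacLane spaces given by the classes
\[
s_i\ \ (i<3m),\qquad a_i\ \ (i\ne d),\qquad a_d-xy.
\]
These classes are part of a free generating set. So $H^*(Z;\Q)$ is freely generated by $x$, the odd class $y$, and the $s_i$ with $i\ge3m$.

The kernel of $H^*(Z_0;\Q)\to H^*(Z;\Q)$ is the ideal generated by the $s_i$ with $i<3m$ and the $a_i$ with $i\ne d$. It vanishes on $w\times\sigma\times\kappa$, since $\sigma$ and the $w_{e_i}$ are primitive and $e_i\ge3m$. Thus this homology class comes from $H_*(Z;\Q)$.

The map $Z\to Z_0$ is an isomorphism on homology with finite coefficients, because the spaces $K(\Q,i)$ are acyclic for such coefficients. So the cofibre of the induced map of Thom spectra is rational. A bordism class therefore lifts to $Z$ as soon as its rational fundamental class does. In particular, the class of Lemma~\ref{numbers} lifts.

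Replacing the groups $\Q$ by sufficiently large cyclic subgroups presents $Z$ as a filtered homotopy colimit of spaces with finite skeleta and the same rational cohomology. The bordism class comes from one of them, say $Z_1$. By surgery below the middle dimension \cite[Ch.~1]{W}, it is represented by an $(N+m)$-connected map $V\to Z_1$. Since $p\ge7$, we have $N+m>6m-4$. Both properties follow.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{example}]
Take $V$ from Lemma~\ref{surgery}. Let $i\colon L\to V$ be an oriented submanifold dual to $kx$, where $k\ne0$, and let $\gamma$ be its normal bundle. We work rationally and omit $i^*$ on classes coming from $V$.

The Euler class of $\gamma$ is $kx$, so $p_m(\gamma)=k^2x^2$. For $0<j<m$, the class $i_!p_j(\gamma)$ has even degree at most $6m-4$, so it is a polynomial in $x$. Its restriction to $L$ is $kx\,p_j(\gamma)$. Hence, for every $j>0$, the class $x\,p_j(\gamma)$ is a rational multiple of a power $x^l$ with $l\ge2$. It follows that
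\[
x\,\hat A(\gamma)^{-1}=x\Bigl(1+\sum_{j\ge1}b_jx^j\Bigr),\qquad b_j\in\Q.
\]
Since $\ch\xi=a_d$ is divisible by $x$, and $x^j$ vanishes on $\kappa$ for $j\ge2$, we get
\[
\langle\hat A(L)\ch\xi,[L]\rangle
=k\Bigl\langle\hat A(V)\,a_d\,x\Bigl(1+\sum_{j\ge1} b_jx^j\Bigr),[V]\Bigr\rangle
=\pm\frac{ku}{d!}\,\langle\hat A^{-1},w\rangle.
\]
We have $\log\hat A^{-1}=\sum \mathrm B_es_e/(e\cdot e!)$, summed over even $e>0$, where $\mathrm B_e$ is the Bernoulli number. So
\[
\langle\hat A^{-1},w\rangle=\pm\prod_i\frac{\mathrm B_{e_i}}{e_i!}.
\]
The base-$p$ digit sum of $e_i$ is $p-1$. Thus $\nu_p(e_i!)=e_i/(p-1)-1$, and $\nu_p(\mathrm B_{e_i})=-1$ by von Staudt's theorem. Also $\nu_p(d!)=(d-1)/(p-1)$. The characteristic number of $L$ above therefore has valuation $\nu_p(k)-r$. By \eqref{RR} this is nonnegative.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{lower}]
Put $r=[\frac{n-3}{2(p-1)}]$. We may assume $r\ge1$. Then $2N+1\le n$. If $k(z\times[S^1])$ is realized by a submanifold of $V\times S^1$, then a generic slice realizes $kz$ in $V$. So it suffices to find an admissible decomposition of $N$.

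In case (a) we have $m\le p$. Take $d=p$. If $r\ge2$, take also $e_1=(r-1)(p-1)=(r-2)p+(p-r+1)$, which is at least $10(r-1)\ge3m$.

In case (b), if $(n/2)^{1/2}\le p-100$, then (a) applies. Otherwise there is $J\ge2$ with
\[
(p+100)^J\le n/2\le(p-100)^{J+1},
\]
and $J<\ln n<p/100$. Since $n/2-p<N\le n/2$, we have $N\ge(p+99)^J\ge p^J(1+99J/p)$ and $r<p^J$. Take $d=p^J$ and put $e=N-d$. Then $p-1$ divides $e$. As $N\ge pm/2$,
\[
e\ge\frac{99JN}{p+99J}\ge24Jm.
\]

Let $P$ be the largest power of $p$ with $e/P\ge2J$, and let $A=[e/P]$. Then $P\le p^J$ and $2J\le A<2Jp$. Write $e$ as a sum of $A$ copies of $P$ and at most $J(p-1)$ smaller powers of $p$. The number of summands is congruent to $e$ modulo $p-1$, so it equals $t(p-1)$, where
\[
t\le \frac A{p-1}+J\le\min(A,4J).
\]
Deal the summands in turn into $t$ groups, starting with the copies of $P$. Each group has $p-1$ summands, and at least $[A/t]\ge(A+1)/(2t)$ of them equal $P$. So each group has sum $e_i>e/(8J)\ge3m$.
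\end{proof}

In contrast with $k_{\SO}(n)$, the number $e_{\SO}(n)$ is highly divisible by $2$.

\begin{Prop}\label{two}
If $n\ge4l+3$, then $l!$ divides $2e_{\SO}(n)^2$. Hence $\nu_2(e_{\SO}(n))\ge n/8-O(\log n)$.
\end{Prop}
\begin{proof}
By taking products with circles, we reduce to constructing an example with $n=4l+3$. The extremal $(2l+1)$-dimensional class of \cite{R} comes from a finite $(2l+1)$-dimensional complex. Let $V_1$ be the double of a regular neighbourhood of this complex in $\mathbb R^{4l+3}$. It is stably parallelizable and retracts onto the complex. Let $z_1\in H_{2l+1}(V_1;\Z)$ be the resulting class, and let $x_1$ be its dual.

On $V_1\times S^{2l+2}$ consider $x=x_1+x_2$, where $x_2$ is the generator of the sphere. Then $x^2=2x_1x_2$. Suppose $kx$ is dual to a submanifold with normal bundle $\gamma$. Its transverse self-intersection has normal bundle $\gamma\otimes\mathbb C$, so it is stably complex. It realizes $\pm2k^2z_1$. Therefore $l!$ divides $2k^2$.
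\end{proof}

\section{Proof of the upper bound}

Let $M$ be the Thom space $\MU(q/2)$ if $q$ is even, and $\Sigma\MU((q-1)/2)$ if $q$ is odd. Let $x\in H^q(V;\Z)$ be dual to $z$, and put $k=48\mu(n)=\prod p^{r_p}$. By transversality, it suffices to find a map $V\to M$ pulling the Thom class back to $kx$. For $q\le2$ we have $M=K(\Z,q)$, so assume $q\ge3$. The bottom cell $S^q\to M$ factors through $\Sigma^{q-2}\CP^\infty$.

Write $q=2m-1+\varepsilon$ with $\varepsilon\in\{0,1\}$. Let $h$ be the multiple of $4$ with $n-2\le h\le n+1$, and put
\[
a=n+q,\qquad b=h+q,\qquad \Pi=\prod_{p\ge5,\ 2(p-1)\mid h}p.
\]
Thus $b-1\le a\le b+2$.

Apply Lemma~\ref{reduce}(2) to the towers $\{F_r\}$, and let $W$ be the fibre of $S\to\overline F$. We have
\begin{equation}\label{ineq}
2(r_2+1)-5\ge n,\qquad 4(r_3+1)-2\ge n,\qquad 2(p-1)(r_p+1)\ge n-2\quad(p\ge5).
\end{equation}
The number $2(p-1)(r_p+1)$ equals $h$ if $p$ divides $\Pi$, and is at least $n+2$ for the other primes $p\ge5$. So Lemmas~\ref{filt} and \ref{odd}--\ref{edge} give the following description of $W$.
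\begin{enumerate}
\item[(W1)] $\pi_{2m-1+j}W=0$ if $j\le0$, or if $j<n$ and $j\ne h-2,h-1$.
\item[(W2)] For $j=h-2$ the group is cyclic of some order $\Pi'$ dividing $\Pi$. It is generated by the bottom cell of a mod $\Pi'$ Moore space $C\to W$ such that $C\to S\to\Sigma^{2m-3}\CP^\infty$ is null.
\item[(W3)] If $h\le n$, the group for $j=h-1$ is $\Z/\Pi$. A generator maps to an element $\alpha\in\pi_*S$ which vanishes in $\Sigma^{2m-3}\CP^\infty$ and whose $e$-invariant has order $\Pi$.
\end{enumerate}

Let $T=S^q$ if $q$ is odd, and $T=\mathrm{MSU}(m)$ if $q$ is even. There is a natural map $T\to M$.

\begin{Lem}\label{approx}
There are a rational equivalence $T\subset T'$ of simply connected spaces, a class $U\in H^q(T';\Z)$ extending the Thom class, and maps
\[
f\colon V\to T',\qquad (\Sigma^\varepsilon\overline F,S^q)\to(T',T)
\]
such that $f^*U=kx$ and $\pi_{i-1-\varepsilon}W\to\pi_i(T',T)$ is an isomorphism for $i\le a$.
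\end{Lem}
\begin{proof}
For odd $q$, take $T'=\overline F$ and use Lemma~\ref{reduce}(1). For $q=4$ we have $T=B$ and $F_r=\Omega B_r$. We may then choose $\overline F=\Omega\overline B$ and take $T'=\overline B$.

Let $q\ge6$ be even. By \eqref{ineq} and Lemmas~\ref{filt}, \ref{E2}, \ref{odd} and~\ref{even}, the towers $\{B_r\}$ have $\Gamma_i^{r_p}=0$ for $i<n$. Here we use that only modules $N_d$ with $d\ge4$ occur. Lemma~\ref{reduce} gives $B\to\widetilde B\to\widehat B$ with $n$-connected first map, and a map $V\to\widetilde B$ lifting $(0,\dots,0,kx)\colon V\to K$.

Compose the maps \eqref{fibrewise} with the projections used to define $\overline F$, and take their fibres. Form the fibre product over $K'$ of the resulting spaces, and pull it back from $\widehat B$ to $\widetilde B$. We obtain maps of fibrations
\[
(S\to B'\to B)\longrightarrow(\overline F\to E\to\widetilde B)\longrightarrow(K(\Z,q-1)\to K'\to K).
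\]
Let $X$ be the mapping cone of $E\to\widetilde B$. The mapping cone of $B'\to B$ is $T$. The generator of $H^q(K,K';\Z)$ gives a class $U$ on $X$ which extends the Thom class and pulls back to $kx$ under $V\to\widetilde B\to X$.

Put $T'=T\cup_{S^q}\Sigma\overline F$, and let $X'$ be the mapping cone of $E|_B\to B$. The relative homology groups of the maps $T'\to X'$ and $X'\to X$ are computed by Serre spectral sequences with initial terms
\[
H_i\bigl(B,\pt;H_j(\Sigma\overline F,S^q)\bigr)\qquad\text{and}\qquad H_i\bigl(\widetilde B,B;\widetilde H_j(\Sigma\overline F)\bigr).
\]
By (W1), the pair $(\overline F,S)$ is $(a-5)$-connected and $\overline F$ is $(q-2)$-connected. So the first term vanishes unless $i\ge4$ and $j\ge a-3$. The second vanishes unless $i\ge n+1$ and $j\ge q$. Thus $T'\to X$ is $a$-connected, and $V\to X$ lifts to $T'$.

Finally, $S$ is $4$-connected and $a\ge9$. The homotopy excision and Freudenthal theorems give, for $i\le a$,
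\[
\pi_{i-2}W=\pi_{i-1}(\overline F,S)\cong\pi_{i-1}(\overline F/S)\cong\pi_i(T'/T)\cong\pi_i(T',T).\qedhere
\]
\end{proof}

If $\Pi=1$, then $f$ compresses into $T$ and the theorem follows. From now on $\Pi>1$, so $h\ge8$. Two obstruction groups remain, in degrees $b-1$ and $b$. We first remove the lower one.

\begin{Lem}\label{moore}
After changing $T'$ and $f$ if $q=3$, there is a factorization $T\subset T_1\to T'$ by rational equivalences such that $T\to M$ extends to $T_1$ and $\pi_i(T',T_1)=0$ for $i\le a$, $i\ne b$. If $b\le a$, then $\pi_b(T',T_1)\cong\Z/\Pi$, with the generator given by \textup{(W3)}.
\end{Lem}
\begin{proof}
Let $q\ge4$. Form $T_1$ by attaching to $T$ the cone on $\Sigma^\varepsilon C$. By (W2), it maps to both $T'$ and $M$. Since $T$ is $3$-connected, $\pi_i(T_1,T)\cong\pi_i(T_1/T)$ for $i\le b+1$. As $\Pi'$ is odd, these groups vanish except for $i=b-1$. In that degree the group maps isomorphically to $\pi_{b-1}(T',T)$. The exact sequence of the triple proves the claim.

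Let $q=3$. Then $m=2$, and we may take $T'=\Omega\overline B$. Choose $f$ to be $x$ followed by the loop of a map $K(\Z,4)\to\overline B$ from Lemma~\ref{reduce}(1). The first obstruction class $T'\to K(\Z/\Pi',b-1)$ of the pair $(T',T)$ is a loop map. So its pullback to $K(\Z,3)$ is primitive, of degree $h+2$.

The primitive mod $p$ classes of $K(\Z,3)$ have degrees $2p^i+1$ or $(2p^i+2)p^j$. These are congruent to $3$ or $4$ modulo $2(p-1)$, whereas $h+2\equiv2$ for $p\mid\Pi$. Hence the pullback is zero. Replace $T'$ by the fibre of the obstruction class, lift $f$ to it, and take $T_1=T$.
\end{proof}

If $b>a$, then $f$ lifts to $T_1$ and we are done. Let $b\le a$, and put $T_2=T_1\cup_\alpha e^b$, where the cell is attached to $S^q$. By (W3), $T_2$ maps to both $T'$ and $M$, and $T_2\to T'$ is $b$-connected. The composite
\[
V\xrightarrow{f}T'\to T'/T_1\to K(\Z/\Pi,b)
\]
defines a class $\theta\in H^b(V;\Z/\Pi)$. The next lemma plays the role of the vanishing of the differential into $H_1$ in \cite[section~5]{R}.

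\begin{Lem}\label{integral}
The class $\theta$ is the reduction of an integral class.
\end{Lem}
\begin{proof}
If $b\ge a-1$, then $H^{b+1}(V;\Z)$ is torsion free and the claim is clear. Let $b=a-2$. The linking pairing of $V$ is nondegenerate, so it suffices to show that $\langle\theta u,[V]\rangle=0$ for every torsion class $u\in H^2(V;\Z)$. Let $L^b\subset V$ be a submanifold dual to $u$, and lift $f|_L$ to $g\colon L\to T_2$.

Let $\eta\in\widetilde K^q(T_2)$ be the pullback of the $K$-theory Thom class of $M$. Let $\tau\in H^b(T_2;\Z)$ come from the generator of $T_2/T_1=S^b$. Since $T_1\to T'$ is a rational equivalence, we can write
\[
\ch\eta=\omega+\lambda\tau,
\]
where $\omega$ comes from $H^*(T';\Q)$ and $\lambda\in\Q$. The map $S^q\cup_\alpha e^b\to T'$ factors through a rational $q$-sphere, namely $\Sigma\overline F$ if $q$ is even and $T'$ itself if $q$ is odd. So $\lambda$ represents the $e$-invariant of $\alpha$ up to sign, and it has order $\Pi$ in $\Q/\Z$.

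The classes $g^*\omega$ and $\hat A(L)$ are restrictions of classes on $V$, while $[L]$ is zero in $H_b(V;\Q)$. Therefore
\[
\langle\hat A(L)\ch g^*\eta,[L]\rangle=\lambda\,\langle g^*\tau,[L]\rangle.
\]
By \eqref{RR}, the integer $\langle g^*\tau,[L]\rangle$ is divisible by $\Pi$. Its reduction modulo $\Pi$ is $\langle\theta u,[V]\rangle$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{upper}]
It remains to lift $f$ to $T_2$. The space $T_1$ is $2$-connected, so $\pi_i(T',T_1)\to\pi_i(T'/T_1)$ is bijective for $i\le b+1$ and onto for $i=b+2$. By Lemma~\ref{moore}, maps $V\to T'/T_1$ are therefore classified by $H^b(V;\Z/\Pi)$.

Since $\Pi$ is odd, Lemma~\ref{integral} gives an integral lift of $\theta$ that is divisible by $2$. As $\dim V\le b+2$, the only obstruction to inducing an integral class from $S^b$ is $Sq^2$. So this lift comes from a map $V\to S^b$. Together with $f$, it defines a map
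\[
V\to T'\times_{T'/T_1}S^b.
\]
The space $T'/T_1$ is the homotopy pushout of the $b$-connected map $T_2\to T'$ and the $3$-connected map $T_2\to S^b$. By the Blakers--Massey theorem, $T_2\to T'\times_{T'/T_1}S^b$ is $(b+2)$-connected. Hence $f$ lifts to $T_2$.

The pullbacks to $T_2$ of $U$ and of the Thom class of $M$ agree, because they agree on $T$ and $H^q(T_2,T;\Z)=0$. So the composite $V\to T_2\to M$ pulls the Thom class back to $kx$.
\end{proof}

\end{document}
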